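# A Cantorval criterion for multigeometric series with any ratio and almost all real coefficients

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

For $k\in(0,\infty)^m$ and $0<q<1$, let $E(k;q)$ be the set of subsums of the series with terms $k_iq^n$ ($1\le i\le m$, $n\ge1$). By the theorem of Guthrie–Nymann and Nymann–Sáenz, it is a finite union of intervals, a Cantor set, or a Cantorval. Kakeya's theorem excludes the first type exactly when (see §5)

$$k_i>\sum_{j=1}^m\ \sum_{n\in\mathbb Z:\ k_jq^n<k_i}k_jq^n\quad\text{for some } i. \tag{K}$$

So the difficulty is to decide whether $E(k;q)$ contains an interval.

### Best previous results

* **Integer data.** The source paper, by M. Pratsiovytyi, Ya. Vynnyshyn and O. Vynnyshyn, decides the type by a finite graph when $k\in\mathbb N^m$ and $1/q\in\mathbb N$. He–Lau–Rao (2003) gave related algorithms for integral self-affine sets.
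* **Sufficient conditions.** Bartoszewicz–Filipczak–Szymonik (2014), Banakh–Bartoszewicz–Filipczak–Szymonik (2015) and Nowakowski treat particular parameter ranges.
* **Typical coefficients.** For $q<1/2$, the set $E(k;q)$ is a linear image of $C_q^m$, where $C_q=E(1;q)$. The Marstrand–Mattila theorem gives positive measure for almost every $k$ if $2^mq>1$. This does not distinguish Cantorvals from Cantor sets. Projection theory gives an interval for almost every $k$ under the stronger condition $2^mq^2>1$ (Falconer–O'Neil 1999, Peres–Schlag 2000).
* **Perturbations.** Moreira–Yoccoz (2001) and Takahashi (2019) create intervals in sums of Cantor sets of total dimension greater than 1. Their perturbations leave the family considered here.

To my knowledge, the typical type in the range $2^{-m}<q\le2^{-m/2}$ was open in general, even for $m=2$. This account is from memory, as I could not search the literature.

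### New results

**Theorem 1.** Let $m\ge2$ and let $q\in(0,1)$ be any real number. There is a Lebesgue-null cone $\mathcal Z\subset(0,\infty)^m$ such that, for every $k\notin\mathcal Z$,

$$E(k;q)\text{ is a Cantorval}\iff 2^mq>1\text{ and (K) holds.}$$

For $k\notin\mathcal Z$, the set is a Cantor set if and only if $2^mq\le1$. If $2^mq\ne1$, then $\mathcal Z$ is relatively closed, hence nowhere dense, and it contains only $o(Q^m)$ of the vectors in $\{1,\dots,Q\}^m$.

Thus both integrality assumptions are removed, and the threshold is sharp. If $2^mq\ne1$, explicit inequalities also replace the graph for a set of integer vectors of density one. The exceptional set cannot be omitted: $E(1,\dots,1;q)$ is null when $q<1/(m+1)$.

The main step also applies to general digit sets. Let $0\in A\subset\{0,1\}^m$, $N=\#A$ and $k\in\mathbb R^m$. Put $V=\{a\cdot k:a\in A\}$. Let $a_1,a_2,\dots$ be independent and uniform on $A$, and set

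$$X_n=\sum_{j=1}^n(a_j\cdot k)q^j,\qquad X=\lim X_n.$$

Let $E_n$ and $E$ be the sets of values of $X_n$ and $X$. The choice $A=\{0,1\}^m$ gives $E=E(k;q)$. The choice $A=\{0,e_1,\dots,e_m\}$ gives the source's digit-restricted sets, now with real digits and a real base.

**Theorem 2.** Suppose $1/N<q<1/2$. For almost every $k\in\mathbb R^m$, the variable $X$ has a continuous density, and there are $n\ge1$ and a nondegenerate compact interval $I$ with

$$I\subset E_n+q^n\operatorname{int}I. \tag{1}$$

Condition (1) is open in $(k,q)$ and invariant under scaling of $k$. Iterating it gives $I\subset E_{ln}+q^{ln}I$ for all $l$, so $I\subset E$. For example, for every $q>1/4$, the sum $C_q+tC_q$ contains an interval for an open set of $t$ of full measure.

The last theorem places this result and the source's criterion in one statement. A **covering graph** is a finite nonempty family of pairs $(I,F)$, where $I$ is a nondegenerate compact interval and $F$ is a nonempty finite set, with the following property. For each pair $(I,F)$, the interval $q^{-1}I$ is covered by finitely many intervals $I'+u$, where $(I',F')$ is in the family and $F'+u\subset q^{-1}F+V$. A nonzero terminal class of the source's graph is such a family, with $I=[0,1]$.

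**Theorem 3.** Let $m\ge2$ and $A=\{0,1\}^m$. Assume one of the following:

* (a) $1/q$ is a Pisot number (integers $\ge2$ included) and all $k_i/k_1\in\mathbb Q(q)$;
* (b) $2^mq\le1$;
* (c) $k\notin\mathcal Z$.

Then $E(k;q)$ is a Cantorval if and only if (K) holds and a covering graph exists. In case (a), a terminating algorithm decides this.

Case (a) covers every series treated in the source and uses the standard finite-type method. The principal novelty is Theorem 2. I do not claim to decide the type of every vector in $\mathcal Z$.

## 2. Quoted theorems

We write $|\cdot|$ for Lebesgue measure of sets, and $\operatorname{cov}_\delta(B)$ for the least number of closed balls of radius $\delta$ covering $B$.

**A. Kakeya's criterion.** The subsums of a positive, nonincreasing, summable sequence $(x_n)$ form a finite union of intervals if and only if $x_n\le\sum_{j>n}x_j$ for all large $n$.

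**B. Kenyon; Lagarias–Wang** (*Tiling the line with translates of one tile*, Invent. Math. 124, 1996). Let $0\in V\subset\mathbb R$ and $\#V=s\ge2$. If $\{\sum_{j\ge1}v_js^{-j}:v_j\in V\}$ has positive measure, then $V\subset c\mathbb Z$ for some $c>0$.

**C. Shmerkin** (Ann. of Math. 189, 2019, Theorem 6.2 and Lemma 1.7). Let $Y=\sum_{j\ge1}v_jr^j$, where $0<r<1$ and the $v_j$ are independent and uniform on a finite set with at least $1/r$ elements. Suppose that, for some $c>0$ and infinitely many $n$, distinct words of length $n$ have partial sums at distance at least $c^n$. Then for every $\sigma\in(0,1)$ and all intervals $I$,
$$\mathbb P(Y\in I)\le C_\sigma|I|^{1-\sigma}.$$

**D. Bourgain's projection theorem** (J. Anal. Math. 112, 2010; in the form of W. He, *Orthogonal projections of discretized sets*, J. Fractal Geom. 7, 2020, Theorem 1). Given $\alpha\in(0,2)$ and $\kappa_0>0$, there is $\varepsilon_0\in(0,1)$ such that the following holds for small $\delta$. Let $P$ lie in the unit disc, and let $\nu$ be a probability measure on directions. Suppose that $\operatorname{cov}_\delta P\ge\delta^{-\alpha+\varepsilon_0}$. Suppose also that all discs $D$ and arcs $\Gamma$ of radius $\rho\ge\delta$ satisfy

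$$\operatorname{cov}_\delta(P\cap D)\le\delta^{-\varepsilon_0}\rho^{\kappa_0}\operatorname{cov}_\delta P,\qquad \nu(\Gamma)\le\delta^{-\varepsilon_0}\rho^{\kappa_0}.$$

Then, for all directions outside a set of $\nu$-measure at most $\delta^{\varepsilon_0}$, the orthogonal projection $\pi$ satisfies
$$\operatorname{cov}_\delta(\pi P')\ge\delta^{-\alpha/2-\varepsilon_0}$$
for every $P'\subset P$ with $\operatorname{cov}_\delta P'\ge\delta^{\varepsilon_0}\operatorname{cov}_\delta P$.

**Credit for ideas.** Condition (1), and the use of small perturbations to move rescaled pieces, come from Moreira–Yoccoz. The estimate in §4.3 is Kaufman's Fourier argument. Iterating a small gain to reach a sharp exponent follows the pattern of Orponen–Shmerkin–Wang's work on radial projections. Section 6 uses D.-J. Feng's net intervals and Garsia's separation argument.

## 3. An incidence lemma

**Lemma.** Given $b,\kappa\in(0,1)$, there is $\varepsilon\in(0,1)$ such that the following holds for small $\delta$. Let $(w,B)$ be a random pair taking finitely many values, with $w\in[0,1]$ and $B\subset\mathbb R$. Suppose that, for all intervals $I$ with $|I|\ge\delta$ and all values of $B$,

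$$\mathbb P(w\in I)\le\delta^{-\varepsilon}|I|^\kappa,\qquad \operatorname{cov}_\delta(B\cap I)\le\delta^{-\varepsilon}(|I|/\delta)^b. \tag{2}$$

Then

$$\operatorname{cov}_\delta\{(\xi,\tau)\in[0,1]^2:\ \mathbb P(\xi-\tau w\in B)\ge\delta^\varepsilon\}\le\delta^{-2b+\varepsilon}.$$

*Proof.* Take $\varepsilon_0$ from D with $\alpha=2b$ and $\kappa_0=\min(\kappa,2b)$. Put $\varepsilon=\kappa\varepsilon_0/20$. Let $P$ be a maximal $\delta$-separated subset of the set in question, and suppose that $\#P>\delta^{-2b+\varepsilon}$. On subsets of $P$, cardinality and $\operatorname{cov}_\delta$ are comparable.

Put $d=\delta^{3\varepsilon/\kappa}$. By (2), the variable $w$ lies in any given interval of length $2d$ with probability at most $2\delta^{2\varepsilon}\le\delta^\varepsilon/2$. Let $(w',B')$ be an independent copy of $(w,B)$. Each $(\xi,\tau)\in P$ then satisfies

$$|w-w'|>d,\qquad \xi-\tau w\in B,\qquad \xi-\tau w'\in B'$$

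with probability at least $\delta^{2\varepsilon}/2$.

Fix an outcome with $|w-w'|>d$ and a disc $D$ of radius $\rho\ge\delta$. The points of $D$ satisfying the two inclusions are covered by $O(\delta^{-2\varepsilon}(\rho/\delta)^{2b})$ parallelograms of diameter $O(\delta/d)$. Each contains $O(d^{-2})$ points of $P$. Taking expectations gives

$$\#(P\cap D)\le C\delta^{-4\varepsilon}d^{-2}(\rho/\delta)^{2b}\le C\delta^{-11\varepsilon/\kappa}\rho^{2b}\,\#P.$$

The direction of $(1,-w)$ is a bi-Lipschitz function of $w\in[0,1]$. So D applies to its law and to a translate of $P$.

The set $P'=\{(\xi,\tau)\in P:\xi-\tau w\in B\}$ has expected size at least $\delta^\varepsilon\#P$. Hence $\#P'\ge\frac12\delta^\varepsilon\#P$ with probability at least $\frac12\delta^\varepsilon>\delta^{\varepsilon_0}$. For at least one such outcome, D gives
$$\operatorname{cov}_\delta(B\cap[-1,1])\ge c\,\delta^{-b-\varepsilon_0}.$$
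This contradicts (2) for small $\delta$. ∎

## 4. Proof of Theorem 2

We approximate the density of $X$ and study the set where consecutive approximations differ appreciably. An $L^2$ estimate shows that at scale $\delta$ this set has measure $O(\delta^\gamma)$ for some $\gamma>0$. Self-similarity and the Lemma then raise $\gamma$ arbitrarily close to 1. Finally, separation of the partial sums gives uniform convergence.

### 4.1. Separation and non-concentration

Put $c_0=(1-2q)/(1-q)>0$. Two sums $\sum\epsilon_jq^j$ with digits in $\{0,1\}$, whose digits first differ at position $j$, are at distance at least $c_0q^j$.

Fix an integer $R\ge2$ with $N^2q^{R-1}<1$. Call $k$ *separated* if, for all large $n$, distinct words in $A^n$ give values of $X_n$ at distance at least $q^{Rn}$.

The difference of two such values is $k\cdot v$ with $\|v\|_\infty\ge c_0q^n$. In a fixed cube, the set of $k$ with $|k\cdot v|<q^{Rn}$ has measure $O(q^{(R-1)n})$. There are at most $N^{2n}$ pairs of words. By Borel–Cantelli, almost every $k$ is separated.

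For separated $k$, Theorem C gives

$$\mathbb P(X\in I)\le C_{k,\sigma}|I|^{1-\sigma}\qquad(0<\sigma<1). \tag{3}$$

Fix $p\ge2$ with $N^{p-1}q^p\ge1$. Then (3) also holds for $X'=\sum_{p\nmid j}(a_j\cdot k)q^j$. Indeed, $X'$ has ratio $q^p$ and $N^{p-1}$ equally likely digits, and it inherits the separation.

Relabel the coordinates so that the last coordinate $w(a)$ is not constant on $A$. Fix $k_1,\dots,k_{m-1}$ such that $(k_1,\dots,k_{m-1},t)$ is separated for almost every $t$. By Fubini, almost every choice has this property. We let $t$ range over an arbitrary bounded interval $\mathcal J$, and write

$$X_n^t=U_n+tW_n,\qquad W_n=\sum_{j\le n}w(a_j)q^j\in[0,1],\qquad Z_n=(U_n,W_n).$$

Let $Z=(U,W)=\lim Z_n$. We claim that, for some $\kappa\in(0,1)$ and every disc $D$ of radius $r$,

$$\mathbb P(Z_n\in D)\le C\max(r,q^n)^{1+\kappa}. \tag{4}$$

Since $|Z-Z_n|=O(q^n)$, it suffices to prove $\mathbb P(Z\in D)\le Cr^{1+\kappa}$ when $r=c_0q^l/3$.

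The event $Z\in D$ determines $w(a_1),\dots,w(a_l)$. The letters at positions $p,2p,\ldots\le l$ have the required values of $w$ with probability at most $(1-1/N)^{\lfloor l/p\rfloor}$. Now condition on all letters at positions divisible by $p$, and fix one separated parameter $t$. The event $Z\in D$ confines $X'$ to an interval of length $O(q^l)$. Therefore
$$\mathbb P(Z\in D)\le C_\sigma(1-1/N)^{\lfloor l/p\rfloor}q^{l(1-\sigma)}.$$
Taking $\sigma$ small proves (4).

### 4.2. The approximations

Define an operator $T_t$ by $T_t\phi(x)=q^{-1}\mathbb E\,\phi(q^{-1}(x-X_1^t))$. Then
$$T_t^n\phi(x)=q^{-n}\,\mathbb E\,\phi\big(q^{-n}(x-X_n^t)\big).$$
Fix a smooth, compactly supported probability density $\psi$, and put
$$g_n(x,t)=T_t^{n+1}\psi(x)-T_t^n\psi(x).$$
These functions are smooth and have integral zero in $x$. For $t$ within distance 1 of $\mathcal J$, they are supported in a fixed interval $[-M,M]$. They satisfy

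$$g_{j+n}(x,t)=q^{-j}\,\mathbb E\,g_n\big(q^{-j}(x-X_j^t),t\big). \tag{5}$$

Call a measurable set $\Theta\subset\mathcal J$ *uniform* if, for each $\sigma$, the constant in (3) is bounded on $\Theta$. There are uniform sets whose complements in $\mathcal J$ have arbitrarily small measure: for each $\sigma=1/i$, discard a sufficiently small set on which the constant is large.

Write $\delta=q^n$. Given a uniform set $\Theta$, the notation $u\lessapprox v$ means that $u\le C_\sigma\delta^{-\sigma}v$ for every $\sigma>0$. The constants do not depend on $n$ or on the points, indices and intervals involved.

Suppose $\operatorname{dist}(t,\Theta)\le\delta$ and $0\le j\le n$. Then $X_j^t=X^{t'}+O(q^j)$ for some $t'\in\Theta$. So, for any fixed $C$,

$$\mathbb P(|X_j^t-x|\le Cq^j)\lessapprox q^j,\qquad |g_j(x,t)|\lessapprox1,\qquad |\nabla g_n(x,t)|\lessapprox\delta^{-1}. \tag{6}$$

The last two bounds follow from the first by using (5) to express $g_j$ and $g_n$ through $g_0$, and differentiating in $x$ and $t$.

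Call $\gamma\ge0$ **admissible** if there is $\eta>0$ such that, for almost every $t\in\mathcal J$,

$$|\{x:|g_n(x,t)|>q^{\eta n}\}|=O_t(q^{\gamma n}).$$

This property persists when $\gamma$ or $\eta$ is decreased. Let $\gamma^*$ be the supremum of the admissible numbers.

### 4.3. Proof that $\gamma^*>0$

Let $\mu_n$ be the law of $Z_n$, and let $Z_n'$ be an independent copy. Take a Schwartz function $\phi\ge0$ on $\mathbb R^2$ that is at least 1 on the unit disc and has compactly supported Fourier transform. For $r\ge1$, (4) gives

$$\int_{|z|\le r}|\widehat\mu_n(z)|^2dz\le r^2\,\mathbb E\,\widehat\phi\big(r(Z_n-Z_n')\big)\le Cr^2\max(r^{-1},\delta)^{1+\kappa}.$$

The map $(\lambda,t)\mapsto(\lambda,t\lambda)$ has Jacobian $|\lambda|$. Hence

$$\int_{\mathcal J}\int_{r\le|\lambda|\le2r}|\widehat\mu_n(\lambda,t\lambda)|^2\,d\lambda\,dt\le Cr\max(r^{-1},\delta)^{1+\kappa}.$$

The Fourier transform of $g_n$ in $x$ is $\widehat\mu_n(\lambda,t\lambda)\widehat g_0(\delta\lambda,t)$. Since $g_0$ is smooth with mean zero, $|\widehat g_0(y,t)|\le C\min(|y|,|y|^{-2})$. Plancherel's theorem and summation over dyadic $r$ give

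$$\int_{\mathcal J}\!\int|g_n|^2\,dx\,dt\le C\Big(\delta^2+\sum_{1\le r\le1/\delta}r^{-\kappa}(\delta r)^2+\sum_{r>1/\delta}r\delta^{1+\kappa}(\delta r)^{-4}\Big)\le C\delta^\kappa.$$

By Borel–Cantelli, $\int|g_n|^2dx=O_t(q^{\kappa n/2})$ for almost every $t$. Chebyshev's inequality shows that $\kappa/4$ is admissible, with $\eta=\kappa/8$.

### 4.4. Proof that $\gamma^*\ge1$

Suppose that $\gamma^*<1$. Put $b=1-\gamma^*\in(0,1)$, take $\varepsilon$ from the Lemma for $(b,\kappa)$, and put $\theta=\varepsilon/10$. Choose an admissible $\gamma>\gamma^*-\theta$, with associated exponent $\eta_0\le1$. Put $\eta=\theta\eta_0/4$.

Let $\Theta$ be a uniform set on which the sets
$$H_i(t)=\{x:|g_i(x,t)|>q^{\eta_0i}\}$$
satisfy $|H_i(t)|\le Cq^{\gamma i}$ for all $i$, with one constant $C$. We can make $|\mathcal J\setminus\Theta|$ arbitrarily small without changing $\varepsilon$ or $\eta$. Below, $n$ is large.

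**Step 1: a local bound.** We claim that, for $t\in\Theta$ and intervals $I$ with $\delta\le|I|\le3$,

$$|\{x\in I:|g_n(x,t)|>\delta^{3\eta}\}|\lessapprox\delta^{-\theta}|I|\,(\delta/|I|)^\gamma. \tag{7}$$

It suffices to treat $|I|=q^j$ with $0\le j\le n$. If $n-j\le\theta n$, the right side is at least $|I|$, and there is nothing to prove. Otherwise $q^{\eta_0(n-j)}\le\delta^{4\eta}$, so (5) and (6) give

$$|g_n(x,t)|\lessapprox\delta^{4\eta}+q^{-j}\,\mathbb P\big(x\in X_j^t+q^jH_{n-j}(t)\big).$$

The integral of the last term over $I$ is at most
$$|H_{n-j}(t)|\cdot\mathbb P\big(\operatorname{dist}(X_j^t,I)\le Mq^j\big)\lessapprox q^{\gamma(n-j)}q^j.$$
Markov's inequality gives (7), because $3\eta<\theta$.

**Step 2: one exceptional set for a whole parameter interval.** Let $J$ be an interval of length $\delta$ meeting $\Theta$. Define

$$B_J=\{y:\ |g_n(y,t)|>\delta^{2\eta}\text{ for some }t\in J\cap\Theta\}.$$

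Choose a maximal $\delta^{1+3\eta}$-separated set $\{t_i\}\subset J\cap\Theta$. It has $O(\delta^{-3\eta})$ elements. By the gradient bound in (6), for each $y\in B_J$ there is $i$ such that $|g_n(\cdot,t_i)|>\delta^{3\eta}$ on the interval of radius $\delta^{1+3\eta}$ about $y$.

These intervals are disjoint when their centres are $\delta$-separated. Apply (7) to the interval concentric with $I$ and three times as long, and sum over $i$. For $\delta\le|I|\le1$ this gives

$$\operatorname{cov}_\delta(B_J\cap I)\lessapprox\delta^{-6\eta-\theta}(|I|/\delta)^{1-\gamma}\le\delta^{-6\eta-2\theta}(|I|/\delta)^b.$$

We have $6\eta+2\theta<\varepsilon$ and $B_J\subset[-M,M]$. Therefore

$$\operatorname{cov}_\delta(B_J\cap I)\le\delta^{-\varepsilon}(|I|/\delta)^b\qquad\text{whenever }|I|\ge\delta. \tag{8}$$

**Step 3: passing from $n$ to $2n$.** Call $(x,t)$ *bad* if $t\in\Theta$ and $|g_{2n}(x,t)|>\delta^\eta$. Consider a square $[x_0,x_0+\delta]\times J$, with $J=[t_0,t_0+\delta]$, that contains a bad point. Write $x=x_0+\delta\xi$ and $t=t_0+\delta\tau$. Then

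$$\delta^{-1}(x-X_n^t)=Y+\xi-\tau W_n,\qquad\text{where }Y=\delta^{-1}(x_0-X_n^{t_0}).$$

Let $S$ be the event $|Y|\le M+1$. By (6), $\mathbb P(S)\lessapprox\delta$. Only outcomes in $S$ contribute to (5) with $j=n$. Hence, for $t\in J\cap\Theta$,

$$|g_{2n}(x,t)|\lessapprox\delta^{2\eta}+\delta^{-1}\,\mathbb P\big(S\cap\{\xi-\tau W_n\in B_J-Y\}\big).$$

At a bad point, the probability on the right must be at least $\delta^{1+2\eta}$. It follows that $\mathbb P(S)\ge\delta^{1+2\eta}$, and that every bad point of the square satisfies

$$\mathbb P(\xi-\tau W_n\in B_J-Y\mid S)\ge\delta^{3\eta}\ge\delta^\varepsilon. \tag{9}$$

We next check that the slopes $W_n$ do not concentrate, given $S$. Let $|I|=q^j$ with $0\le j\le n$. The event $S\cap\{W_n\in I\}$ confines $Z_j$ to a disc of radius $O(q^j)$. By (4), this has probability $O(q^{j(1+\kappa)})$. Given $a_1,\dots,a_j$, the event $S$ confines an independent copy of $X_{n-j}^{t_0}$ to an interval of length $O(q^{n-j})$. By (6), this has probability $\lessapprox q^{n-j}$.

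Thus $\mathbb P(W_n\in I\mid S)\lessapprox\delta^{-2\eta}|I|^\kappa$, and so

$$\mathbb P(W_n\in I\mid S)\le\delta^{-\varepsilon}|I|^\kappa\qquad\text{whenever }|I|\ge\delta. \tag{10}$$

By (8) and (10), the Lemma applies to the pair $(W_n,B_J-Y)$ conditioned on $S$. By (9), the bad points occupy a proportion $O(\delta^{2-2b+\varepsilon})=O(\delta^{2\gamma^*+\varepsilon})$ of the square. Summing over a grid of squares gives

$$\int_\Theta|\{x:|g_{2n}(x,t)|>q^{\eta n}\}|\,dt\le Cq^{(2\gamma^*+\varepsilon)n}.$$

**Step 4: the contradiction.** By Borel–Cantelli, the integrand is $O_t(q^{2n(\gamma^*+\varepsilon/4)})$ for almost every $t\in\Theta$.

For odd indices, use $g_{2n+1}=T_tg_{2n}$. The set $\{|g_{2n+1}|>q^{\eta n-1}\}$ is covered by $N$ contracted copies of $\{|g_{2n}|>q^{\eta n}\}$, so it obeys the same bound.

Since $|\mathcal J\setminus\Theta|$ can be arbitrarily small, $\gamma^*+\varepsilon/4$ is admissible, with exponent $\eta/3$. This contradicts the definition of $\gamma^*$.

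### 4.5. Uniform convergence

Define $\zeta>0$ by $N^{-1}=q^{1+\zeta}$. By §4.4, we can choose $\gamma<1$ and $\eta>0$ such that $R(1-\gamma+2\eta)<\zeta$ and, for almost every $t$,

$$|\{x:|g_n(x,t)|>q^{2\eta n}\}|=O_t(q^{\gamma n}).$$

Fix a separated $t$ with this property, and use (6) with $\Theta=\{t\}$. Put
$$B=\{y:|g_{Rn}(y,t)|>q^{\eta Rn}\}.$$
For large $n$, each point of $B$ is the centre of an interval of length $q^{(1+2\eta)Rn}$ on which $|g_{Rn}|>q^{2\eta Rn}$.

For any $x$, the $N^n$ points $q^{-n}(x-X_n^t)$ are $q^{(R-1)n}$-separated. So at most $O_t(q^{-(1-\gamma+2\eta)Rn})$ of them lie in $B$. Each has probability $N^{-n}$. By (5) and (6),

$$\sup_x|g_{(R+1)n}(x,t)|\lessapprox q^{\eta Rn}+q^{(\zeta-R(1-\gamma+2\eta))n}.$$

The right side decays exponentially. Since $\|T_t\phi\|_\infty\le q^{-1}\|\phi\|_\infty$, the whole sequence $\|g_n(\cdot,t)\|_\infty$ decays exponentially.

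Therefore $T_t^n\psi$ converges uniformly to a continuous function $f$. It is the density of $X_n^t$ plus an independent variable of size $O(q^n)$, so $f$ is the density of $X^t$. Uniform convergence is a Borel condition on $k$, so by Fubini it holds for almost every $k\in\mathbb R^m$.

Apply this to countably many densities $\psi_I$, one supported in the interior of each compact interval $I$ with distinct rational endpoints. For almost every $k$, all the sequences $T^n\psi_I$ converge uniformly to the same $f$. Choose such an interval $I$ on which $f>0$. For large $n$ we have $T^n\psi_I>0$ on $I$, which implies $I\subset E_n+q^n\operatorname{int}I$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**The role of (K).** Arrange the terms of the series as $x_1\ge x_2\ge\cdots$. Kakeya's inequality holds automatically when $x_n=x_{n+1}$. Otherwise $x_n$ is the last occurrence of some value $k_iq^l$, and the tail is the sum of all smaller terms. For large $l$, this sum is $q^l$ times the right side of (K).

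By A, the set $E(k;q)$ is a finite union of intervals if and only if (K) fails. By the trichotomy,

$$E(k;q)\text{ is a Cantorval}\iff\text{(K) holds and }\operatorname{int}E(k;q)\ne\varnothing. \tag{11}$$

It is a Cantor set exactly when its interior is empty.

**The exceptional set.** From $E=q(V+E)$ we get $|E|\le q\,\#V\,|E|$. So $E$ is null if $q\,\#V<1$. There are four cases.

* If $2^mq<1$, then $E$ is always null. Take $\mathcal Z=\varnothing$.
* If $2^mq=1$, let $\mathcal Z$ consist of the positive multiples of vectors in $\mathbb N^m$. This set is null because $m\ge2$. For $k\notin\mathcal Z$, the set $E$ is null, by the preceding remark if $\#V<2^m$ and by B if $\#V=2^m$.
* If $2^{-m}<q<1/2$, let $\mathcal Z$ be the set of $k$ for which (1) fails for all $n$ and $I$. It is a relatively closed cone, and it is null by Theorem 2.
* If $q\ge1/2$, then $C_q$ is an interval, and so is $E=\sum_ik_iC_q$. Take $\mathcal Z=\varnothing$.

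Together with (11), these give the classification.

**Integer vectors.** Suppose $2^mq\ne1$. The closure of $\mathcal Z\cap(0,1]^m$ is compact and null. The cubes of side $1/Q$ centred at the points $k/Q$, for $k\in\mathcal Z\cap\{1,\dots,Q\}^m$, have disjoint interiors and lie in its $\sqrt m/Q$-neighbourhood. The measure of this neighbourhood tends to zero, so there are $o(Q^m)$ such vectors. ∎

## 6. Proof of Theorem 3

**Sufficiency, for all $k$ and $q$.** Given a covering graph, let $d$ be the maximum of $\operatorname{dist}(x,F+E)$ over its pairs $(I,F)$ and all $x\in I$. For each covering interval $I'+u$ we have
$$q^{-1}(F+E)=q^{-1}F+V+E\supset F'+u+E.$$
Hence $d\le qd$, so $d=0$ and $I\subset F+E$. A finite union of nowhere dense sets is nowhere dense, so the closed set $E$ has interior. Now apply (11).

**Necessity in case (c).** If $E$ is a Cantorval and $k\notin\mathcal Z$, then §5 shows that (1) holds. Put
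$$Y=\bigcup_{j=0}^{n-1}(E_j+q^jI),\qquad E_0=\{0\}.$$
Then $q^{-1}Y\subset V+Y$. The components of $Y$, each paired with $F=\{0\}$, form a covering graph.

**Necessity in case (a).** Put $\beta=1/q$ and $L=\max E=\max V/(\beta-1)$. After scaling, $V\cup\{L\}\subset\mathbb Z[\beta]$. Put $\Lambda_n=\beta^nE_n$, so that $\Lambda_{n+1}=\beta\Lambda_n+V$.

Start from the pair $([0,L],\{0\})$. To form the children of $(I,F)$, put $F^*=\beta F+V$ and cut $\beta I$ at the points of $F^*+\{0,L\}$. Pair each resulting closed interval $I'$ with
$$F'=\{\lambda\in F^*:I'\subset\lambda+[0,L]\}.$$
Call a pair *dead* if its finite set is empty, and *live* otherwise. Dead pairs have no children.

Using $0\in V$, $V+[0,L]\subset[0,\beta L]$ and $\beta L=\max V+L$, induction gives the following in generation $n$:

* The endpoints of $I$ lie in $\Lambda_n+\{0,L\}$.
* The set $F$ consists of all $\lambda\in\Lambda_n$ such that $\lambda+[0,L]$ meets $\operatorname{int}I$.
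* The live intervals have length at most $L$, and their union is $\Lambda_n+[0,L]\supset\beta^nE$.

In a live pair, the points of $F$ and the endpoints of $I$ differ by at most $L$. These differences are algebraic integers in $\mathbb Q(\beta)$. Their other conjugates are bounded independently of $n$, because $\beta$ is Pisot. There are only finitely many such algebraic integers, so there are finitely many live pairs up to translation. The translation class of a pair determines those of its children. Thus the whole graph can be computed in finitely many steps.

If $E$ contains an interval, then for large $n$ some live interval lies in $\beta^nE$. All its descendants are live. Conversely, a live pair with no dead descendant, together with its descendants, gives a covering graph up to translation.

So $E$ has interior if and only if some live vertex has no path to a dead one, and in that case a covering graph exists. Condition (K) consists of finitely many comparisons in $\mathbb Q(\beta)$, so the criterion is decidable.

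**Necessity in case (b).** By §5, a Cantorval with $2^mq\le1$ has $1/q=2^m$ and $k$ proportional to an integer vector. This is covered by case (a). ∎
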